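# A short proof of four clique-width results for diamond-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dabrowski, Huang and Paulusma proved that (diamond, $H$)-free graphs have bounded clique-width for $H=3P_1+P_2$, $2P_1+P_3$ and $P_2+P_3$, and unbounded clique-width for $H=P_2+P_4$. We give a short elementary proof of all four statements. It uses no perfect graph theory. Apart from the clique-width of cliques, paths and cycles, the only result we quote is that a bounded number of vertex deletions and complementations preserves bounded clique-width.

## 1. Introduction

Graphs are finite and simple. We write $P_n$, $C_n$ and $K_n$ for the path, cycle and complete graph on $n$ vertices, and $+$ for disjoint union. The *diamond* is $K_4$ minus an edge, that is, $\overline{2P_1+P_2}$. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$.

**Theorem 1** (Dabrowski, Huang and Paulusma [7]). *The class of (diamond, $H$)-free graphs has bounded clique-width if*

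- *(i) $H=3P_1+P_2$,*
- *(ii) $H=2P_1+P_3$, or*
- *(iii) $H=P_2+P_3$.*

*It has unbounded clique-width if*

- *(iv) $H=P_2+P_4$.*

### Previous proofs

The proof in [7] combines a long case analysis with six earlier results:

- the Strong Perfect Graph Theorem [3];
- a Ramsey-type lemma [6];
- clique-width bounds for $(K_3,K_{1,3}+P_2)$-free graphs [9], for $H$-free bipartite graphs [10], and for diamond-free chordal graphs [13];
- the unbounded clique-width of subdivided walls [16].

Its longest step treats the graphs in (iii) that contain an induced $C_4$, and establishes sixteen successive structural properties.

I know of no simpler proof in later work. Blanché et al. [2] generalize (ii) to $(2P_1+P_3,\overline{2P_1+P_3})$-free graphs by a lengthy case analysis. Dabrowski, Dross and Paulusma [5] use (iii) as a lemma. Dabrowski, Lozin and Paulusma [8] prove that the class in (iii) is labelled well-quasi-ordered. By a theorem of Duron, Mählmann and Toruńczyk [11] this implies (iii) again, but [8] follows the case scheme of [7].

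### What is new

The contribution is a simpler proof of the whole of Theorem 1.

- **Parts (i) and (ii)** are proved together. We ask only whether the graph has six independent vertices. No induced cycles are analysed.
- **Part (iii)** is organized around odd cycles, so that the last case is bipartite rather than chordal. A short argument about one triangle replaces the $C_4$, $C_6$ and chordal cases of [7]. The bipartite case is proved directly by comparing degrees.
- **Part (iv)** follows from counting on an explicit graph, which also gives an explicit lower bound.

None of the six results listed above is used, and no lemma of [7] is assumed. Some ideas of [7] are kept and proved here in shorter form: the use of a bounded clique cover in Section 3.1, the set-up of Cases 1 and 2 in Section 4, and the type of construction in Section 5.

## 2. Preliminaries

A *$k$-expression* builds a graph using $k$ labels and four operations: create a labelled vertex, take a disjoint union, add all edges between two different labels, and rename a label. The *clique-width* $\operatorname{cw}(G)$ is the least $k$ such that $G$ has a $k$-expression. It equals the maximum clique-width of a component of $G$. Cliques, paths and cycles have clique-width at most 4 (see [4]).

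To *flip* a vertex set $X$ is to complement all adjacencies inside $X$. To flip a pair $(X,Y)$ of disjoint sets is to complement all adjacencies between them. We use the following standard fact.

**Fact** ([14, 15]). *There is a function $f$ such that $\operatorname{cw}(G)\le f(\operatorname{cw}(G'))$ whenever $G'$ is obtained from $G$ by one vertex deletion or one flip.*

Two disjoint sets are *complete* (*anticomplete*) to each other if all (no) edges between them are present. We write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. A *cluster graph* is a disjoint union of cliques, or equivalently a $P_3$-free graph.

The following properties of a diamond-free graph are immediate.

- **(D1)** Every neighbourhood induces a cluster graph.
- **(D2)** The common neighbours of two adjacent vertices form a clique. Those of two non-adjacent vertices form an independent set.
- **(D3)** A vertex outside a clique is complete to it or has at most one neighbour in it. So a vertex outside a maximal clique has at most one neighbour in it, and two maximal cliques share at most one vertex.

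Call a graph *basic* if each component is a clique, a path, a cycle or a $(P_2+P_3)$-free bipartite graph. Cluster graphs, star forests and graphs of maximum degree at most 2 are basic. We prove the following.

**Theorem 2.** *Let $H\in\{3P_1+P_2,\ 2P_1+P_3,\ P_2+P_3\}$. Every (diamond, $H$)-free graph can be made basic by at most 425 vertex deletions and at most 5 flips.*

Parts (i)–(iii) of Theorem 1 follow from Theorem 2, the Fact and the next lemma. The lemma is known from the canonical decomposition of Fouquet, Giakoumakis and Vanherpe [12] (see also [5]). We use their type of partition and prove its existence directly.

**Lemma 3.** *Every $(P_2+P_3)$-free bipartite graph, and hence every basic graph, has clique-width at most 4.*

*Proof.* Let $G$ have bipartition $(A,B)$. Call a partition of $V(G)$ into non-empty sets $S,T$ *good* if each of the pairs $(A\cap S,B\cap T)$ and $(A\cap T,B\cap S)$ is complete or anticomplete.

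It suffices to find a good partition whenever $|V(G)|\ge2$. Indeed, we can then build $G$ inductively, ending with label 1 on $A$ and label 2 on $B$. Build $G[S]$ and $G[T]$, rename the labels of $G[T]$ to 3 and 4, take the union, add the edges 1–4 and 2–3 as required, and rename back.

Let $x,y$ lie on the same side. If $|N(x)\setminus N(y)|\ge1$ and $|N(y)\setminus N(x)|\ge2$, we have an induced $P_2+P_3$. Hence:

- if $\deg x<\deg y$, then $N(x)\subseteq N(y)$;
- if $\deg x=\deg y$, then $|N(x)\setminus N(y)|=|N(y)\setminus N(x)|\le1$.

Suppose the degrees on one side, say $A$, are not all equal. Let $S$ consist of the vertices of minimum degree in $A$ and all their neighbours. By the first point, this gives a good partition.

So assume that the degrees are constant on each side. If $A$ is complete or anticomplete to $B$, every partition is good. Otherwise take $x\in A$. Both $N(x)$ and $B\setminus N(x)$ are non-empty.

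Suppose both have at least two vertices. By the second point, every vertex of $A$ is adjacent to at least half of $N(x)$ and to at most half of $B\setminus N(x)$. Also $x$ is adjacent to all of $N(x)$. So the average degree is greater than $|A|/2$ on $N(x)$ and at most $|A|/2$ on $B\setminus N(x)$, a contradiction.

Thus every vertex of $A$ has exactly one neighbour in $B$, or every vertex of $A$ has exactly one non-neighbour in $B$. Let $S$ consist of one vertex of $B$ together with its neighbours in $A$ in the first case, and its non-neighbours in $A$ in the second. This gives a good partition. ∎

## 3. Theorem 2 for $3P_1+P_2$ and $2P_1+P_3$

Let $G$ be (diamond, $H$)-free, where $H$ is one of these two graphs.

### 3.1. There is no independent set of size six

By (D1), every vertex lies in at most five maximal cliques. Hence at most 25 maximal cliques meet a fixed maximal independent set, and these cliques cover $V(G)$.

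Delete every vertex lying in two of them. By (D3) there are at most $\binom{25}{2}=300$ such vertices. Then delete every clique that has at most five vertices left, which removes at most 125 more. The remaining vertices are partitioned into cliques $Q_1,\dots,Q_m$ of size at least six. By (D3), each vertex has at most one neighbour in each clique other than its own.

If $m\le3$, flipping each $Q_i$ gives a graph of maximum degree at most 2.

If $m\ge4$, we already have a cluster graph. Indeed, an edge between, say, $Q_1$ and $Q_2$ forms an induced $P_3$ with any other vertex of $Q_1$. Choose two vertices of $Q_3$ anticomplete to this path, and then a vertex of $Q_4$ anticomplete to all five chosen vertices. This gives an induced $P_1+P_2+P_3$, which contains $H$ as an induced subgraph.

### 3.2. There is an independent set of size six

Let $I$ be a maximal independent set with $|I|\ge6$. Let $B$ be the set of vertices outside $I$ with at most two non-neighbours in $I$. Any two vertices of $B$ have two common neighbours in $I$, so $B$ is independent by (D2).

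**Suppose $H=3P_1+P_2$.** A vertex with a neighbour in an independent set has at most two non-neighbours in that set. Applied to $I$, this gives $V(G)=I\cup B$. Applied to $B$, it shows that every vertex of $I$ with a neighbour in $B$ has at most two non-neighbours in $B$. Let $I'$ be the set of these vertices. Flipping $(B,I')$ gives a graph of maximum degree at most 2.

**Suppose $H=2P_1+P_3$.** No vertex has both two neighbours and two non-neighbours in $I$. Therefore

$$|N[v]\cap I|\le1\qquad\text{for every } v\notin B. \tag{1}$$

By (1), an induced $P_3$ in $G-B$ would extend to $2P_1+P_3$ with two vertices of $I$. So $G-B$ is a cluster graph.

Let $b\in B$. If $b$ had two non-adjacent non-neighbours $x,y$ in $G-B$, then by (1) two of its at least four neighbours in $I$ would lie outside $N[x]\cup N[y]$. This again gives $2P_1+P_3$. So each $b\in B$ is complete to all but at most one component of $G-B$.

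Call a component of $G-B$ *non-trivial* if it has an edge. By (D2), at most one vertex of $B$ is complete to any given non-trivial component. Let $J$ be the set of isolated vertices of $G-B$.

- If there are at least two non-trivial components, then $|B|\le2$. Deleting $B$ leaves a cluster graph.
- If there is exactly one, say $Q$, delete the vertex of $B$ complete to $Q$, if there is one. Every remaining vertex of $B$ is complete to $J$ and, by (D3), has at most one neighbour in $Q$. Flipping $Q$ and $(B,J)$ gives a star forest.
- If there is none, flipping $(B,J)$ gives a star forest. ∎

## 4. Theorem 2 for $P_2+P_3$

Let $G$ be (diamond, $P_2+P_3$)-free. Any set anticomplete to an edge of $G$ induces a cluster graph. We write $xy+uvw$ for a forbidden induced $P_2+P_3$ with edge $xy$ and path $u$–$v$–$w$.

Every cycle of length at least seven contains an induced $P_2+P_3$, and a shortest odd cycle is induced. So if $G$ has no triangle and no induced $C_5$, it is bipartite and therefore basic. Three cases remain.

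### Case 1: $G$ contains $K_5$

Let $K$ be a maximal clique with $|K|\ge5$. Every vertex outside $K$ has at most one neighbour in $K$. So any three such vertices are anticomplete to some edge of $K$, and $G-K$ is a cluster graph.

If $G-K$ has no edge, flipping $K$ gives a star forest. Otherwise let $yz$ be an edge in a component $Q$ of $G-K$. Delete the at most two neighbours of $y$ and $z$ in $K$, and let $K'$ be the rest of $K$.

No $k\in K'$ has a neighbour $x\notin K\cup Q$, since any other $k'\in K'$ would give $yz+xkk'$. So flipping $K'$ and flipping $Q$ gives the disjoint union of a star forest on $K'\cup Q$ and the other cliques of $G-K$.

### Case 2: $G$ is $K_5$-free and has an induced cycle $v_1v_2v_3v_4v_5$

Indices are taken modulo 5, and we use the rotations and reflections of the cycle freely.

By (D2), the ends of each edge have at most two common neighbours. Also, at most one vertex has $v_1$ as its only neighbour on the cycle. Two such vertices $x,y$ would give $xy+v_2v_3v_4$ if adjacent, and $v_3v_4+xv_1y$ otherwise.

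So after deleting at most 15 vertices, every vertex off the cycle lies in one of six sets:

- $X$, the vertices with no neighbour on the cycle;
- $V_i$ for $1\le i\le5$, the vertices whose neighbours on the cycle are exactly $v_{i-1}$ and $v_{i+1}$.

Each $V_i$ is independent by (D2), and $X$ is independent because it is anticomplete to the path $v_1v_2v_3$.

Delete every $V_i$ with at most two vertices, and regard it as empty from now on. Delete the cycle and flip the five pairs $(V_i,V_{i+1})$. We have deleted at most 30 vertices. We show that the resulting graph $F$ has maximum degree at most 2.

**(a)** *The edges of $F$ between any two of the six sets form a matching.*

The set $X\cup V_1$ is anticomplete to $v_3v_4$, and $V_1\cup V_3\subseteq N(v_2)$. So each of these two unions induces a bipartite cluster graph, whose edges form a matching. Finally, if $x\in V_1$ had two non-neighbours $y,y'\in V_2$ in $G$, we would have $xv_5+yv_3y'$.

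**(b)** *An edge of $F$ between $X$ and $V_i$ forces $V_{i-2}=V_{i+2}=\emptyset$. An edge of $F$ between $V_i$ and $V_{i+1}$ forces $V_{i-1}=V_{i+2}=\emptyset$.*

By symmetry it suffices to show that an edge $xy$ of $F$ with $x\in V_1$ and $y\in X\cup V_2$ forces $V_3=\emptyset$. Otherwise $|V_3|\ge3$, so by (a) some $z\in V_3$ is adjacent in $F$ to neither $x$ nor $y$. Then $G$ contains $xy+zv_4v_3$ if $y\in X$, and $xv_5+zyv_3$ if $y\in V_2$.

Now take a vertex $x$ of $F$. By symmetry $x\in X\cup V_1$. Arrange the five sets not containing $x$ in the cyclic order

$$(V_1,V_3,V_5,V_2,V_4)\ \text{ if } x\in X,\qquad (X,V_3,V_2,V_5,V_4)\ \text{ if } x\in V_1 .$$

By (b), no two cyclically consecutive sets both contain neighbours of $x$ in $F$. So at most two of the sets contain such neighbours. By (a), $x$ has degree at most 2 in $F$.

### Case 3: $G$ is $(K_5,C_5)$-free and has a triangle $abc$

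We partition the vertices around the triangle, as is common in colouring arguments (see [1]). At most one vertex is complete to $\{a,b,c\}$; delete it. By (D3), every remaining vertex outside the triangle has at most one neighbour in it. Let $A$, $B$, $C$ and $D$ be the sets of those adjacent to $a$, to $b$, to $c$ and to none of them, respectively.

Delete each of $A,B,C$ that has at most five vertices, and regard it as empty. A clique inside $A$, $B$ or $C$ has at most three vertices, so none of the surviving sets is a clique. Let $G'=G[A\cup B\cup C\cup D]$, which omits at most 19 vertices of $G$.

The set $A\cup D$ is anticomplete to $bc$, so it induces a cluster graph. So do $B\cup D$ and $C\cup D$. We are therefore done unless at least two of $A,B,C$ are non-empty. Assume that $A$ and $B$ are. For $y\in B$ the path $ybc$ is induced, so

$$\text{every } y\in B \text{ is adjacent to an end of every edge of } G[A\cup D]. \tag{2}$$

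Call an edge a *cross edge* if it joins two different sets among $A,B,C$. Let $G_0$ be $G'$ without its cross edges.

**(c)** *Every component of $G_0$ is a clique or a star.*

If $D$ contained an edge, then by (2) all of $B$ would lie in one component of the cluster graph $G[B\cup D]$. But $B$ is not a clique, so $D$ is independent.

Suppose $d\in D$ is adjacent to $x\in A$. Their component in $G[A\cup D]$ is a clique. It has only one vertex in $D$, and only one in $A$ because the common neighbours of $a$ and $d$ are independent. Thus $d$ is the only neighbour of $x$ in $G_0$. The same holds for $x\in B\cup C$. So the components of $G_0$ that meet $D$ are stars, and the others are cliques inside $A$, $B$ or $C$. This proves (c).

**Suppose $C\ne\emptyset$.** We claim that there is no cross edge, so that $G'=G_0$ is basic. By symmetry, suppose $x\in A$ is adjacent to $y\in B$.

No $z\in C$ is adjacent to $x$ but not to $y$, since $zxybc$ would be an induced $C_5$. Likewise none is adjacent to $y$ but not to $x$. At most two vertices are adjacent to both. The vertices of $C$ adjacent to neither form a clique, since two non-adjacent ones $z,z'$ would give $xy+zcz'$. Hence $|C|\le2+3$, a contradiction.

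**Suppose $C=\emptyset$.** Call a vertex of $A\cup B$ *tied* if it has a neighbour in $G_0$.

**(d)** *A tied vertex of $A$ is complete or anticomplete to $B$. The same holds with $A$ and $B$ exchanged.*

Let $x\in A$ have a neighbour $x'\in A\cup D$, and suppose $x$ is neither complete nor anticomplete to $B$. Take any non-neighbour $y\in B$ and any neighbour $y'\in B$ of $x$.

By (2), $y$ is adjacent to $x'$. If $x'\in D$, then $xx'yba$ is an induced $C_5$, so $x'\in A$. The common neighbours of $a$ and $y'$ are independent, so $x'$ is not adjacent to $y'$. Since $xx'yby'$ is not an induced $C_5$, the vertices $y$ and $y'$ are adjacent.

This holds for all such $y$ and $y'$. So the cluster graph $G[B]$ is connected, and $B$ is a clique. This contradiction proves (d).

Let $A^*$ be the set of tied vertices of $A$ complete to $B$, and $B^*$ the set of tied vertices of $B$ complete to $A$. In $G'$, flip $(A^*,B)$ and $(A\setminus A^*,B^*)$. By (d), this removes exactly the cross edges with a tied end, and adds no edge.

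The result is the disjoint union of two graphs. One is the subgraph of $G_0$ induced by $D$ and the tied vertices, which is basic by (c). The other is the subgraph of $G$ induced by the untied vertices of $A\cup B$. All its edges join $A$ to $B$, so it is bipartite and $(P_2+P_3)$-free, hence basic. ∎

This completes the proof of Theorem 2, and so of Theorem 1(i)–(iii).

## 5. Proof of Theorem 1(iv)

We use the construction of [7] with a complete bipartite graph in place of a wall. The lower bound uses the standard method of cutting an expression in a balanced way (compare [13]).

For $n\ge2$, let $G_n$ have vertices $r_i$, $c_j$ and $z_{ij}$ for $1\le i,j\le n$. Its edges are those of the $n^2$ triangles $r_ic_jz_{ij}$.

Every edge lies in exactly one triangle, so $G_n$ is diamond-free. Every edge has an end of the form $r_i$ or $c_j$, and the non-neighbours of such a vertex induce a star forest, which is $P_4$-free. So $G_n$ is $(P_2+P_4)$-free. Part (iv) therefore follows from the next bound.

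**Proposition 4.** $\operatorname{cw}(G_n)\ge n/3$.

*Proof.* Regard the vertices $z_{ij}$ as the cells of an $n\times n$ array. In a $k$-expression for $G_n$, take a minimal subexpression containing more than $n^2/3$ cells, and let $S$ be its vertex set. By minimality it is a disjoint union of two subexpressions with at most $n^2/3$ cells each. So both $S$ and its complement contain at least $n^2/3$ cells.

Call a row or column *mixed* if it has cells both inside and outside $S$. If one row lies entirely inside $S$ and another entirely outside, then all $n$ columns are mixed. Otherwise one of the two sides has all its cells in mixed rows, so at least $n/3$ rows are mixed. By symmetry we may assume that at least $n/3$ rows are mixed.

For each mixed row $i$, choose an edge $r_iz_{ij}$ with exactly one end in $S$. These edges form an induced matching, so their ends in $S$ have pairwise different neighbourhoods outside $S$. Vertices with the same label at the end of the subexpression have the same neighbours outside $S$. Hence $k\ge n/3$. ∎
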